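# Rational expressions for ultimately periodic sets: size and star height

Claude

*Autonomous unpublished manuscript*

**Abstract.** The base-$b$ representations of the multiples of $p$ are accepted by an automaton with $p$ states, hence denoted by a rational expression of size $2^{O(p)}$.

We show that, for $p$ coprime with $b$, the smallest such expression has size $2^{\Theta(p/\log p)}$, and that the star height of this language is $\Theta(p/\log p)$. More generally, we determine the star height of every ultimately periodic set, up to a constant factor, from the way it is covered by arithmetic progressions.

It follows that translating Presburger formulas into rational expressions costs exactly four exponentials.

## 1 Introduction

Let $b\geqslant 2$ be a fixed base and $A=\{0,\dots,b-1\}$ the alphabet of its digits. With a set $E$ of natural numbers we associate the language $L(E)$ of the words over $A$ whose value is in $E$. When $E$ is *ultimately periodic* (UP), this language is rational, and an automaton for it is obtained by computing remainders. Rational expressions are harder to come by. In base 2, the multiples of 3 are denoted by $(0+1(01^*0)^*1)^*$, but the expressions produced from the automata grow very fast with the modulus.

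The question addressed here is how much of this growth is unavoidable. The two classical measures are the *size* $\mathrm s(L)$, the least number of letters in an expression for $L$, and the *star height* $\mathrm h(L)$, the least depth of nested stars. For the multiples of $p$, the standard conversion gives $\mathrm s\leqslant 2^{O(p)}$ and $\mathrm h\leqslant p$. To our knowledge, the true order of growth was known for neither measure.

Throughout, logarithms are in base 2, implied constants depend on $b$ only, and
$$\lambda(k)=\frac{k}{\log (2k)}.$$
This function is non-decreasing on the positive integers.

**Theorem 1.** *Let $p$ be coprime with $b$ and let $E$ be a residue class modulo $p$. Then $\mathrm h(L(E))=\Theta(\lambda(p))$ and $\mathrm s(L(E))=2^{\Theta(\lambda(p))}$.*

For a general UP-set, the period is not the relevant parameter. We define in Section 3 the *covering modulus* $\kappa(E)$. Roughly, it is the largest modulus one is forced to use when writing $E$ as a union of residue classes. Theorem 1 is a special case of the next two statements.

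**Theorem 2.** *Let $E$ be an infinite UP-set whose period and threshold are at most $N$, with $N\geqslant2$. Then $L(E)$ has an expression of star height $O(\lambda(\kappa(E)))$ and size $N^{O(1)}\,2^{O(\lambda(\kappa(E)))}$.*

**Theorem 3.** *For every infinite UP-set $E$, we have $\mathrm h(L(E))\geqslant \lambda(\kappa(E))/(64b)$ and $\mathrm s(L(E))\geqslant 2^{\Omega(\lambda(\kappa(E)))}$.*

The lower bound survives if only part of the set has to be denoted. Call a language *dense* if every word is a factor of one of its words. This holds for $L(E)$ whenever $E$ has positive upper density.

**Theorem 4.** *Let $p$ be a prime that does not divide $b$, and $L$ a dense rational language whose values miss some residue modulo $p$. Then $\mathrm h(L)\geqslant\lambda(p)/(64b)$ and $\mathrm s(L)\geqslant 2^{\Omega(\lambda(p))}$.*

The UP-sets are also the subsets of $\mathbb N$ definable in Presburger arithmetic. Klaedtke [7] proved that a formula of length $n$ has an automaton with $2^{2^{2^{O(n)}}}$ states, and that this is optimal. Expressions need one more exponential.

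**Theorem 5.** *The maximum of $\mathrm s(L(E))$, over the sets $E\subseteq\mathbb N$ defined by a Presburger formula of length at most $n$, is $2^{2^{2^{2^{\Theta(n)}}}}$.*

The study of star height goes back to Eggan [3], who related it to the loop complexity of automata. Dejean and Schützenberger [2] showed that it is unbounded over two letters, by means of languages that count letters modulo $2^q$. There, the height is only logarithmic in the modulus. The closest earlier result is the following.

**Theorem 6** (McNaughton [11]; see also [9]). *If the minimal automaton of $L$ is a group automaton with a single final state, then $\mathrm h(L)$ is its loop complexity.*

For a single residue class, this reduces star height to a parameter of a generalised de Bruijn graph, without giving its value. For a union of classes, the minimal automaton may be exponentially far from optimal (Example 13). We use McNaughton's method of lifting paths, together with a counting of routes that is standard for the bisection width of de Bruijn networks [8].

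As for size, the survey [4] lists many questions on lower bounds. Gruber and Holzer [6] showed that size is at least exponential in star height, and obtained binary automata that require exponential expressions. Cseresnyes and Seiwert [1] gave almost tight bounds, of quasi-polynomial order, for the *finite* language of the $n$-bit multiples of $p$.

Section 2 deals with the automaton that computes remainders, and with the other actions of its transition group. Section 3 introduces the covering modulus and transfers these results to arbitrary expressions.

## 2 The remainder automaton

### 2.1 Preliminaries

#### 2.1.1 On automata and expressions

Expressions are built from letters, $\varepsilon$ and $\emptyset$ by union, product and star. Automata are finite, may be nondeterministic, and may have transitions labelled by $\varepsilon$. A strongly connected component (SCC) is *non-trivial* if it contains a transition. We write $\mathcal A-S$ for the automaton $\mathcal A$ deprived of the states in $S$.

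The *loop complexity* $\mathrm{lc}(\mathcal A)$ is defined by three rules.

- It is $0$ if $\mathcal A$ has no circuit.
- It is $1+\min_q\mathrm{lc}(\mathcal A-q)$ if $\mathcal A$ is a single non-trivial SCC.
- Otherwise, it is the maximum of the loop complexities of the SCCs of $\mathcal A$.

We rely on two known results.

**Theorem 7** (Eggan [3]). *Every rational language $L$ is accepted by an automaton $\mathcal A$ with $\mathrm{lc}(\mathcal A)\leqslant \mathrm h(L)$.*

**Theorem 8** (Gruber and Holzer [6]). *Every rational language $L$ satisfies $\mathrm s(L)\geqslant 2^{(\mathrm h(L)-1)/3}-1$.*

The languages in Theorems 3 and 4 are dense, so they have size at least $2$. By Theorem 8, it is therefore enough to prove the bounds on star height in these two statements.

#### 2.1.2 On numbers

Numbers are written most significant digit first, and leading zeros are allowed. The value of a word $u$ is denoted by $\overline u$, so that
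$$\overline{uv}=\overline u\,b^{|v|}+\overline v .$$
Both measures are invariant under reversal, so the order of the digits is immaterial.

Every positive integer $q$ is uniquely a product $q=kd$, where $k$ is coprime with $b$ and $d$ divides a power of $b$. We call $k$ the *core* of $q$.

A set $E$ has *period* $P$ and *threshold* $N$ if $n\in E\Leftrightarrow n+P\in E$ for all $n\geqslant N$. We then denote by $\widetilde E$ the periodic subset of $\mathbb Z$ that coincides with $E$ from $N$ on.

### 2.2 Definition of remainder and coset automata

Let $p$ be coprime with $b$. The *remainder automaton* $\mathcal R_p$ has state set $\mathbb Z/p\mathbb Z$ and transitions $x\cdot a=bx+a$. A word $u$ acts by the permutation
$$[u]\colon x\longmapsto x\,b^{|u|}+\overline u .$$
These permutations, composed from left to right, form a group $G$. Let $\beta=[0]$ and $\tau=[0]^{-1}[1]$. Then $\tau$ is the translation $x\mapsto x+1$, and
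$$[u]=\beta^{|u|}\,\tau^{\overline u}. \tag{1}$$
The subgroup $T$ generated by $\tau$ is normal, and $G/T$ is generated by the image of $\beta$. The same change of generators is used in [10], for the opposite order of digits.

Let $H$ be a subgroup of $G$. The *coset automaton* $\mathcal X_H$ has the cosets $Hg$ as states, and transitions $Hg\cdot a=Hg[a]$. It is strongly connected, and every digit permutes its states.

The *width* of $H$ is the index $k$ of $H\cap T$ in $T$. It divides $p$, and $H$ contains the translations by all multiples of $k$.

### 2.3 Short expressions for remainder automata

**Proposition 9.** *Let $k$ be coprime with $b$, and let $x,y$ be states of $\mathcal R_k$. The language $L^k_{x,y}=\{u\mid x\cdot u=y\}$ has an expression of star height $O(\lambda(k))$ and size $2^{O(\lambda(k))}$.*

The point is that a few states suffice to break $\mathcal R_k$ into small pieces. We select them by means of the least factor in a sliding window, a device known as winnowing [13].

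**Lemma 10.** *There is a set $S$ of $O(\lambda(k))$ states such that every connected component of $\mathcal R_k-S$, seen as an undirected graph, has $O(\lambda(k))$ states.*

*Proof.* If $k<b^4$, take all the states. Otherwise let $t=\lfloor(\log_b k)/4\rfloor$, so that $t\geqslant1$ and $b^{2t}\leqslant\sqrt k$.

For $0\leqslant x<k$, perform the Euclidean division
$$b^{2t}x=k\,m(x)+\rho(x),$$
and let $w(x)$ be the word of length $2t$ and value $m(x)$. A given word equals $w(x)$ for at most $k/b^{2t}+1\leqslant 2k/b^{2t}$ states $x$.

*Most transitions shift $w(x)$.* Let $S_1=\{x\mid\rho(x)\geqslant k-b^{2t}\}$. Since $\rho$ is a bijection, $|S_1|\leqslant\sqrt k$.

Let $x\notin S_1$, and let $y=bx+a-ik$ be its successor by the digit $a$, where $i$ is the integer such that $0\leqslant y<k$. Then
$$b^{2t-1}y=k\,\bigl(m(x)-i\,b^{2t-1}\bigr)+\bigl(\rho(x)+a\,b^{2t-1}\bigr),$$
and the last bracket lies in $[0,k)$. Hence $\lfloor m(y)/b\rfloor=\lfloor b^{2t-1}y/k\rfloor$ is congruent to $m(x)$ modulo $b^{2t-1}$. In other words, the first $2t-1$ digits of $w(y)$ are the last $2t-1$ digits of $w(x)$.

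*Most shifts keep the least factor.* Fix a total order on $A^t$. If $f_0,\dots,f_t$ are the successive factors of length $t$ of a word $w\in A^{2t}$, put
$$\alpha(w)=\min(f_0,\dots,f_{t-1}),\qquad \omega(w)=\min(f_1,\dots,f_t).$$
For $i\neq j$, the proportion of words with $f_i=f_j$ is $b^{-t}$. When all the $f_i$ are distinct, $\alpha(w)\neq\omega(w)$ holds only if the least of them is $f_0$ or $f_t$. For a uniformly random order, this has probability $2/(t+1)$.

We may thus choose the order so that the proportion of words with $\alpha(w)\neq\omega(w)$ is at most
$$\frac{2}{t+1}+t^2b^{-t}=O(1/t).$$
The set $S_2$ of states $x$ with $\alpha(w(x))\neq\omega(w(x))$ then has $O(k/t)$ elements.

*Conclusion.* Let $S=S_1\cup S_2$. For every transition from a state $x\notin S$ to a state $y$,
$$\alpha(w(y))=\omega(w(x))=\alpha(w(x)).$$
So $\alpha(w(x))$ is constant on each component of $\mathcal R_k-S$. A given value of $\alpha$ is taken by at most $t\,b^t$ words, hence by at most $2tk/b^t=O(k/t)$ states. ∎

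*Proof of Proposition 9.* Add $x$ and $y$ to the set $S$ of Lemma 10, and let $m=O(\lambda(k))$ bound the sizes of the components of $\mathcal R_k-S$.

For a set $X$ of states, let $P^X_{i,j}$ be the set of labels of the non-empty paths from $i$ to $j$ whose intermediate states lie in $X$. Each $P^\emptyset_{i,j}$ has size at most $b$ and height $0$. The identity of McNaughton and Yamada [12],
$$P^{X\cup\{q\}}_{i,j}=P^X_{i,j}\cup P^X_{i,q}\,\bigl(P^X_{q,q}\bigr)^*\,P^X_{q,j}, \tag{2}$$
multiplies the largest size by at most $4$ and adds at most $1$ to the height. For a component $K$, it gives expressions for the $P^K_{i,j}$ of size at most $b\,4^m$ and height at most $m$.

If the intermediate states of a path avoid $S$, they all lie in one component. Let $Y$ be the complement of $S$. Taking the union over the components, we obtain expressions for the $P^Y_{i,j}$ of size at most $kb\,4^m$ and height at most $m$.

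We now add the states of $S$ to $Y$ one by one, using (2). This gives an expression for the non-empty words of $L^k_{x,y}$ of size at most $kb\,4^{m+|S|}$ and height at most $m+|S|$. It remains to add $\varepsilon$ if $x=y$. ∎

### 2.4 Loop complexity of coset automata

**Proposition 11.** *If $H$ has width $k$, then $\mathrm{lc}(\mathcal X_H)\geqslant\lambda(k)/(64b)$.*

*Proof.* Let $\ell$ be the least positive integer such that $b^\ell\geqslant k$. Then $b^\ell\leqslant bk$ and $\ell+1\leqslant2\log(2k)$. It is enough to show that $\mathrm{lc}(\mathcal X_H)\geqslant s+1$, where
$$s=\left\lfloor \frac{k}{32\,b\,(\ell+1)}\right\rfloor .$$

*Routes.* The stabiliser in $T$ of a state $Hg$ is $g^{-1}(H\cap T)g$, so every orbit of $T$ has exactly $k$ states. These orbits are permuted cyclically by $\beta$. We number them $O_i$, with $i\in\mathbb Z/e\mathbb Z$, in such a way that $O_i\beta=O_{i+1}$.

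By (1), for $x\in O_i$ and $y\in O_{i+\ell}$, exactly one word of length $\ell$ and value less than $k$ leads from $x$ to $y$. We call the corresponding path the *route* from $x$ to $y$. Every state is the origin of $k$ routes and the end of $k$ routes.

*A large SCC survives any $s$ deletions.* Let $S$ be a set of at most $s$ states, and call a route *blocked* if it meets $S$.

Since digits act as permutations, a path is determined by its label and by its state at any one position. The number of blocked routes is therefore at most
$$(\ell+1)\,|S|\,b^\ell\leqslant k^2/32 .$$

Call a state *good* if fewer than $k/4$ blocked routes start from it and fewer than $k/4$ end in it. At most $2\cdot(k^2/32)/(k/4)=k/4$ states are not good. Two facts follow.

- From every good state, some unblocked route leads to a good state.
- If $x\in O_i$ and $y\in O_{i+2\ell}$ are good, then some state of $O_{i+\ell}$ is reached from $x$, and leads to $y$, by unblocked routes.

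Let $x$ and $y$ be good states of $O_0$. Using the first fact $2e-2$ times and then the second, we get a non-empty path from $x$ to $y$ that avoids $S$. Hence $\mathcal X_H-S$ has a non-trivial SCC that contains more than half of $O_0$. It is unique, and we denote it by $B(S)$.

*Conclusion.* Start with $S_0=\emptyset$. For $i<s$, choose a state $q_i$ of $B(S_i)$ such that
$$\mathrm{lc}(B(S_i))=1+\mathrm{lc}(B(S_i)-q_i),$$
and let $S_{i+1}=S_i\cup\{q_i\}$. The set $B(S_{i+1})$ is strongly connected in $\mathcal X_H-S_i$ and meets $B(S_i)$. It is thus contained in $B(S_i)$, and is an SCC of $B(S_i)-q_i$.

Consequently $\mathrm{lc}(B(S_i))\geqslant1+\mathrm{lc}(B(S_{i+1}))$. As $B(S_0)=\mathcal X_H$ and $B(S_s)$ is non-trivial, $\mathrm{lc}(\mathcal X_H)\geqslant s+1$. ∎

## 3 The covering modulus

**Definition 12.** Let $E$ be an infinite UP-set. Its *covering modulus* $\kappa(E)$ is the least $K$ such that $\widetilde E$ is a union of residue classes whose moduli all have core at most $K$.

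Suppose that $E$ has period $P$ and that $r+q\mathbb Z\subseteq\widetilde E$. Then $r+\gcd(q,P)\mathbb Z\subseteq\widetilde E$ as well. In the definition, one may therefore use at most $P$ classes, with moduli that divide $P$.

**Example 13.** Let $p>1$ be coprime with $b$.

If $E$ is a residue class modulo $p$, every class contained in $\widetilde E$ has a modulus divisible by $p$, so $\kappa(E)=p$. Since $p^{O(1)}\leqslant2^{O(\lambda(p))}$, Theorems 2 and 3 imply Theorem 1.

If $E$ is the set of non-multiples of $p$, then $\kappa(E)$ is the largest prime power that divides $p$. Indeed, every non-multiple of $p$ is non-zero modulo one of these prime powers. Conversely, let $q$ be a prime factor of $p$. The class of $p/q$ modulo a divisor $m$ of $p$ avoids $p\mathbb Z$ only if $m$ contains the full power of $q$ that divides $p$.

Now let $b=2$ and let $p$ be the product of the odd primes up to $y$. The non-multiples of $p$ have star height $\Theta(y/\log y)$, and the multiples have star height $2^{\Theta(y)}$. Yet the two minimal automata differ only by their final states.

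Theorems 2 to 4 are obtained in three steps.

1. A small covering modulus yields a small expression.
2. An SCC that reads every word is as complex as a coset automaton.
3. A small star height yields a small covering modulus.

### 3.1 A small covering modulus yields a small expression

*Proof of Theorem 2.* Let $P$ be the period and $j=\lceil\log N\rceil$. Then $N\leqslant b^j\leqslant N^{O(1)}$, and every $d\leqslant N$ that divides a power of $b$ divides $b^j$.

The elements of $E$ smaller than $b^j$ are denoted by $0^*$ followed by a sum of at most $b^j$ words of length at most $j$.

The words of value at least $b^j$ are those of the form $0^iauv$, where $a$ is a non-zero digit and $|v|=j$. Such a value is in $E$ exactly when it is in $\widetilde E$. Write $\widetilde E$ as a union of at most $P$ classes $r+q\mathbb Z$, where $q=kd$ divides $P$ and has core $k\leqslant\kappa(E)$.

By the Chinese remainder theorem, $\overline{auv}\equiv r\pmod q$ is equivalent to
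$$\overline v\equiv r \pmod d\qquad\text{and}\qquad u\in L^k_{x,y},$$
where $x=a$ and $y=(r-\overline v)\,b^{-j}$ in $\mathbb Z/k\mathbb Z$.

The rest of $L(E)$ is thus a union of at most $P\,b^{j+1}$ languages of the form $0^*\,a\,L^k_{x,y}\,v$. Proposition 9 and the monotonicity of $\lambda$ give both bounds. ∎

### 3.2 An SCC that reads every word is as complex as a coset automaton

Let $p$ be coprime with $b$, and let $G$ be the group of Section 2.2. The next proof follows the method of McNaughton [11], as presented in [9].

**Proposition 14.** *Let $\mathcal C$ be a strongly connected automaton in which every word labels a path, and let $c$ be one of its states. Then*
$$H=\{[w]\mid w\text{ labels a path from $c$ to $c$}\}$$
*is a subgroup of $G$, and $\mathrm{lc}(\mathcal C)\geqslant\mathrm{lc}(\mathcal X_H)$.*

*Proof.* The set $H$ is a submonoid of a finite group, hence a subgroup.

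For a state $q$, let $\theta(q)=H[u]$, where $u$ labels a path from $c$ to $q$. This does not depend on $u$: if $v$ labels a path from $q$ to $c$, then $H[u]=H[v]^{-1}$. The map $\theta$ sends every path of $\mathcal C$ to a path of $\mathcal X_H$ with the same label.

Say that a subgraph $\mathcal D$ of $\mathcal C$ *lifts* a subgraph $\mathcal Y$ of $\mathcal X_H$ if every non-empty path of $\mathcal Y$ is the image of a path of $\mathcal D$.

**1. $\mathcal C$ lifts $\mathcal X_H$.**

Let $\gamma$ be a path of $\mathcal X_H$, and let $x_1,\dots,x_n$ be the states of $\mathcal X_H$. Choose words $z_1,\dots,z_n$ in turn, so that $z_i$ leads from $x_i\cdot z_1\cdots z_{i-1}$ to the origin of $\gamma$ and then follows $\gamma$.

Every path of $\mathcal X_H$ labelled by $z=z_1\cdots z_n$ contains $\gamma$. As $z$ labels a path of $\mathcal C$, some part of that path has image $\gamma$.

**2. If $\mathcal D$ lifts a non-trivial strongly connected $\mathcal Y$, so does some SCC of $\mathcal D$.**

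Otherwise, choose for each SCC of $\mathcal D$ a path of $\mathcal Y$ that it fails to lift. Let $\gamma$ be a closed path of $\mathcal Y$ that contains all of them, and let $n$ be the number of states of $\mathcal D$.

A path of $\mathcal D$ with image $\gamma^n$ changes SCC at most $n-1$ times. One of the $n$ copies of $\gamma$ is thus lifted within a single SCC, a contradiction.

**3. If $\mathcal D$ lifts $\mathcal Y$, then $\mathrm{lc}(\mathcal D)\geqslant\mathrm{lc}(\mathcal Y)$.**

We use induction on the number of states of $\mathcal D$. There is nothing to prove if $\mathcal Y$ has no circuit. Otherwise, replace $\mathcal Y$ by an SCC of maximal loop complexity, and $\mathcal D$ by an SCC given by Step 2. Both are non-trivial.

Choose $q$ such that $\mathrm{lc}(\mathcal D)=1+\mathrm{lc}(\mathcal D-q)$. A path whose image avoids $\theta(q)$ avoids $q$, so $\mathcal D-q$ lifts $\mathcal Y-\theta(q)$. By induction,
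$$\mathrm{lc}(\mathcal D)\geqslant1+\mathrm{lc}(\mathcal Y-\theta(q))\geqslant\mathrm{lc}(\mathcal Y).$$

Steps 1 and 3 prove the proposition. ∎

### 3.3 A small star height yields a small covering modulus

Theorems 3 and 4 both follow from the next statement.

**Proposition 15.** *Let $L$ be a rational language, $v$ a word, and $D$ a dense language such that $Dv\subseteq L$. Let $p$ be coprime with $b$. There exist $u\in D$ and a divisor $k$ of $p$ with the following properties.*

*(i) $\mathrm h(L)\geqslant\lambda(k)/(64b)$.*

*(ii) For every integer $x\equiv\overline u\pmod k$, there is a word $u'$ such that $u'v\in L$, $\overline{u'}\geqslant\overline u$ and $\overline{u'}\equiv x\pmod p$.*

*Proof.* By Theorem 7, $L$ is accepted by an automaton $\mathcal A$ with $\mathrm{lc}(\mathcal A)\leqslant\mathrm h(L)$. Let $n$ be its number of states.

For each SCC of $\mathcal A$ in which some word labels no path, choose such a word. Let $z$ be a non-empty word that has all the chosen words as factors.

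Since $D$ is dense, some $u\in D$ has $z^n$ as a factor. Along a successful path for $uv$, one of these $n$ copies of $z$ is read within a single SCC $\mathcal C$. By the choice of $z$, every word labels a path of $\mathcal C$.

Let $c$ be the state at the beginning of that copy, and $u=u_1u_2$ the corresponding factorisation. Let $H$ be the subgroup attached to $\mathcal C$ and $c$ by Proposition 14, and let $k$ be its width. Propositions 14 and 11 give
$$\mathrm h(L)\geqslant\mathrm{lc}(\mathcal C)\geqslant\mathrm{lc}(\mathcal X_H)\geqslant\lambda(k)/(64b),$$
which is (i).

For every integer $m$, the translation $\tau^{km}$ is in $H$. It is therefore equal to $[w]$ for the label $w$ of some path from $c$ to $c$. Let $u'=u_1wu_2$. Then $u'v\in L$, and $\overline{u'}\geqslant\overline u$ because inserting digits cannot decrease a value. Moreover,
$$\overline{u'}\equiv(\overline{u_1}+km)\,b^{|u_2|}+\overline{u_2}\equiv\overline u+km\,b^{|u_2|}\pmod p .$$
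As $b$ is invertible modulo $p$, these values meet every residue modulo $p$ that is congruent to $\overline u$ modulo $k$. This is (ii). ∎

*Proof of Theorem 4.* Apply Proposition 15 with $D=L$ and $v=\varepsilon$. If $k$ were $1$, the values of $L$ would meet every residue modulo $p$. Since $p$ is prime, $k=p$. ∎

*Proof of Theorem 3.* Let $E$ have period $P$ and threshold $N$. Let $p$ be the core of $P$, and choose $j$ such that $P$ divides $p\,b^j$.

By the minimality of $\kappa(E)$, there is $n_0\in\widetilde E$ such that every residue class that contains $n_0$ and is contained in $\widetilde E$ has a modulus of core at least $\kappa(E)$. Write $n_0=x_0b^j+\overline v$, with $x_0\in\mathbb Z$ and $|v|=j$, and let
$$D=\{u\mid\overline u\geqslant N\text{ and }\overline u\equiv x_0 \pmod p\}.$$
Then $Dv\subseteq L(E)$. The language $D$ is dense: as $\mathcal R_p$ is strongly connected, every word of the form $1\,0^N z$ is a prefix of a word of $D$.

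Let $k$ be given by Proposition 15, and let $x\equiv x_0\pmod k$. By (ii), there is a word $u'$ such that $\overline{u'v}$ is in $E$, is at least $N$, and is congruent to $x\,b^j+\overline v$ modulo $p\,b^j$. Hence $x\,b^j+\overline v\in\widetilde E$.

We have shown that $n_0+k\,b^j\mathbb Z\subseteq\widetilde E$. The modulus of this class has core $k$, so $k\geqslant\kappa(E)$. We conclude by (i). ∎

**Remark 16.** In Theorem 4, density cannot be replaced by a growth rate close to $b$. Let $W$ be the set of words of length $\ell$ whose value is a multiple of $p$. All the values of $W^*$ are multiples of $p$, and $W^*$ has star height $1$. Its growth rate is at least $b\,p^{-1/\ell}$, which tends to $b$ as $\ell$ grows.

### 3.4 The case of Presburger formulas

*Proof of Theorem 5.* By (2), a deterministic automaton with $m$ states yields an expression of size $2^{O(m)}$. The upper bound thus follows from Klaedtke's bound [7], recalled in the introduction.

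For the lower bound, let $B_n=2^{2^n}$. Fischer and Rabin [5] construct formulas $M_n(x,y,z)$ of length $O(n)$ that express "$x<B_n$ and $z=xy$". The formula
$$\forall x\ \Bigl(\bigl(x>0\wedge M_n(x,0,0)\bigr)\rightarrow\exists y\ M_n(x,y,z)\Bigr)$$
has length $O(n)$. It defines the set $E_n$ of the multiples of $P_n=\mathrm{lcm}(1,\dots,B_n-1)$.

The covering modulus of $E_n$ is the core of $P_n$. This core is divisible by every prime less than $B_n$ that does not divide $b$, so it is at least $2^{\Omega(B_n)}$ by Chebyshev's estimate. Theorem 3 gives
$$\mathrm s(L(E_n))\geqslant2^{2^{\Omega(B_n)}},$$
which is the required bound. ∎

## 4 Conclusion and future work

The star height of an infinite UP-set $E$ is $\Theta(\lambda(\kappa(E)))$. The logarithm of the size of its smallest expression has the same order, up to an additive term that is logarithmic in the period and the threshold. In particular, the star heights of $E$ in two bases that are both coprime with its period agree up to a factor that depends only on the bases.

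Our constants are far apart, and we have not tried to optimise them. We do not know whether $\mathrm h(L(p\mathbb N))/\lambda(p)$ converges as $p$ grows among the integers coprime with $b$.

Nor have we treated Presburger-definable subsets of $\mathbb N^d$. Their automata combine remainders with the carries that test linear inequalities. Digits do not act on carries as permutations, so Proposition 14 does not account for their contribution.
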